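\documentclass[12pt]{amsart}

\newcommand{\RP}{{\bf RP}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\sm}{\setminus}

\begin{document}

\title{On $r$-neighborly embeddings and multiplication of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A map $M \to \R^N$ is $r$-{\it neighborly} if every $r$-element subset of $M$
is cut out by a supporting hyperplane of the image. We give a short proof of
Vassiliev's lower estimates of $N$, based on counting the factors of a real
polynomial. It applies to all continuous $r$-neighborly maps, and so removes
the stability assumption, as Vassiliev conjectured.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ and $r$ are positive integers, and $M$ is a manifold of
dimension $k$.

\medskip
{\sc Definition.} A continuous map $I: M \to \R^N$ is $r$-{\it neighborly} if
for every $r$-element set $A \subset M$ there is an affine function $h$ on
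$\R^N$ such that $h \circ I$ is zero on $A$ and positive on $M \sm A$.
\medskip

Following \cite{V}, we write $\delta(M,r)$ for the least $N$ for which some
smooth embedding $M \to \R^N$ is $r$-neighborly. If all embeddings sufficiently
$C^2$-close to it must be $r$-neighborly too, the least $N$ is called
$\Delta(M,r)$. Thus $\Delta \ge \delta$.

The question of how small $N$ can be goes back to M.~Perles. Kalai and
Wigderson \cite{KW} constructed $r$-neighborly $k$-manifolds with $N=O(r^2k)$.
Vassiliev \cite{V} gave lower estimates of $\Delta(\R^k,r)$ and
$\Delta(\RP^k,r)$, and conjectured that they hold for $\delta$ as well. We
prove them in the following form, where $d(r)$ is the sum of the binary digits
of $r$.
\medskip

{\sc Theorem 1.} {\it Let $k$ be a power of 2. For every $r$-neighborly map
$\R^k \to \R^N$,}
\begin{equation}
\label{th1} N \ge 2kr-(k-1)d(r) = (k+1)r+(k-1)(r-d(r)).
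\end{equation}

Restriction to a chart gives the same inequality for every $k$-manifold.
\medskip

{\sc Theorem 2.} {\it Let $k$ be a power of 2. For every $r$-neighborly map
$\RP^k \to \R^N$,}
\begin{equation}
\label{th2} N \ge 2kr-(r-1).
\end{equation}

The estimate (\ref{th1}) is that of Theorem 1 in \cite{V}. Theorem 2 there says
that $\Delta(\RP^k,r) \ge 2kr-\binom{r}{2}$ for $r \le k$, which follows from
(\ref{th2}) since $r-1 \le \binom{r}{2}$. So we have
\medskip

{\sc Corollary.} {\it Theorems 1 and 2 of \cite{V} hold both for $\Delta$ and
for $\delta$. The sets of $r$-neighborly embeddings which have infinite
codimension according to Theorems 1! and 2! of \cite{V} are empty.}
\medskip

The proof of Theorem 1 in \cite{V} needs multijet transversality, an
intersection formula for dual Stiefel--Whitney classes, and results on the
cohomology of configuration spaces, including one of Hung \cite{Hung}. We start
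instead from Radon's argument, familiar in the theory of neighborly polytopes
(see \cite{Gr}, Chapter 7). It shows that the map $(1,I)$ is $(2r+1)$-{\it
regular}, i.e. takes any $2r+1$ distinct points to linearly independent
vectors.

After this step, (\ref{th1}) is a case of Chisholm's estimate for regular maps
\cite{Ch} (for $k=2$, see \cite{CH}). We do not quote that estimate: the main
point of this note is a short proof of it. Chisholm used Dyer--Lashof
operations. Later treatments use external Steenrod squares \cite{Ka} or
Stiefel--Whitney classes of wreath squares of bundles (\cite{BCCLZ}, \S~6); the
latter is the closest to ours. We keep the classical families of
configurations, which occur in \cite{Fuchs}, \cite{Hung}, \cite{V}, \cite{Ka},
\cite{BCCLZ}, but replace the calculation of characteristic classes by one
fact: a polynomial of degree $2^s-1$ with distinct real roots has an odd number
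of monic divisors of each degree $0, \ldots, 2^s-1$. From topology we need only
the degree mod 2 and the ring $H^*(\RP^n,\Z_2)$.

Polynomial multiplication as a nonsingular bilinear map, and the role of
binomial coefficients for such maps, are classical, see \cite{Hopf}. Frick and
Harrison \cite{FH} used nonsingular bilinear maps to give elementary estimates
for 4-regular maps. In Theorem 2 we work with $r$ pairs of nearby points, as
Handel \cite{Ha} and Karasev \cite{Ka} do in their estimates of the same type
for $2r$-regular maps. Karasev prevents cancellation between the pairs by
giving them different sizes; we give them different weights.

\section{Three topological lemmas}

{\sc Convention and notation.} A {\it bundle} is the total space $E$ of a
smooth real vector bundle of positive rank over a closed manifold, and $\dim E$
is the dimension of this total space. $SE$ is its sphere bundle. A continuous
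map $E \to \R^n$ is a {\it monomorphism} if it is linear and injective on every
fiber; such a map is proper, since the base is compact.

For a proper smooth map between manifolds of equal dimension, with connected
target, the {\it degree} is the number mod 2 of preimages of any regular value.
It is multiplicative under compositions and Cartesian products of maps.

We identify $\R^n$ with the space of real polynomials of degree less than $n$
in one variable.
\medskip

{\sc Definition.} A bundle $E$ is {\it essential} if it has a smooth
monomorphism $E \to \R^{\dim E}$ of odd degree.
\medskip

{\sc Example.} The line $\R$, considered as a bundle over a point, is
essential. A Cartesian product of essential bundles is essential.
\medskip

The first lemma is a form of the Borsuk--Ulam theorem, with the usual proof.
\medskip

{\sc Lemma 1.} {\it Let $E$ be essential, and let $f: SE \to \R^n \sm \{0\}$ be
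a continuous map with $f(-e)=-f(e)$. Then $n \ge \dim E$.}
\medskip

{\it Proof.} Let $a=\dim E$, and let $g:E \to \R^a$ be a smooth monomorphism of
odd degree. The maps $f$ and $g$ induce maps $\bar f$ and $\bar g$ of the
closed $(a-1)$-manifold $SE/\pm$ to $\RP^{n-1}$ and $\RP^{a-1}$. Both pull the
standard double covering back to the covering $SE \to SE/\pm$. Let $\alpha \in
H^1(SE/\pm,\Z_2)$ be the class of this covering.

If $y \ne 0$ is a regular value of $g$, then the line $\R y$ is a regular value
of $\bar g$ with the same number of preimages. So $\bar g$ has odd degree, and
$\alpha^{a-1} \ne 0$. But $\alpha^n=0$, since $\alpha$ is induced from
$\RP^{n-1}$. \quad $\Box$
\medskip

Consider the following bundle of dimension $a+k-1$ over $\RP^{k-1}$:
$$P(k,a)=(S^{k-1} \times \R^a)\big/\,(v,u) \sim (-v,-u).$$
Multiplication of polynomials, $\mu[v,u]=vu$, is a smooth monomorphism $\mu:
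P(k,a) \to \R^{a+k-1}$.
\medskip

{\sc Lemma 2.} {\it If $a+k-1$ is a power of 2, or if $a=1$, then $\mu$ has odd
degree. In particular, $P(k,a)$ is essential.}
\medskip

{\it Proof.} Take a polynomial $y$ of degree $a+k-2$ whose roots are real and
distinct. If $y=vu$, then $v$ has degree exactly $k-1$, and the point $[v,u]$
is determined by the roots of $v$, which can be any $k-1$ roots of $y$. So $y$
has $\binom{a+k-2}{k-1}$ preimages. This number is 1 if $a=1$. It is odd if
$a+k-1=2^s$, because modulo 2
$$(1+t)^{2^s-1}=(1+t^{2^s})/(1+t)=1+t+ \cdots +t^{2^s-1}.$$

To see that $y$ is a regular value, let $(\dot v,\dot u)$, with $\dot v \perp
v$, be a tangent vector at a preimage such that $\dot v u+v \dot u=0$. As $u$
and $v$ are coprime, $v$ divides $\dot v$. Since $\deg \dot v \le k-1=\deg v$,
the vector $\dot v$ is proportional to $v$. Hence $\dot v=0$, and then $\dot
u=0$. \quad $\Box$
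\medskip

The {\it wreath square} of a bundle $E$ over $L$ is the bundle
$$D_kE=(S^{k-1} \times E \times E)\big/\,(v,e_1,e_2) \sim (-v,e_2,e_1)$$
of dimension $2\dim E+k-1$. Its base $D_kL$ is defined by the same formula, and
its fiber over $[v,l_1,l_2]$ is $E_{l_1} \oplus E_{l_2}$.
\medskip

{\sc Lemma 3.} {\it If $E$ is essential and $a=\dim E$ satisfies the hypothesis
of Lemma 2, then $D_kE$ is essential.}
\medskip

{\it Proof.} Given a smooth monomorphism $g: E \to \R^a$ of odd degree, put
$$G[v,e_1,e_2]=\bigl(g(e_1)+g(e_2),\; v \cdot (g(e_1)-g(e_2))\bigr)
\in \R^a \times \R^{a+k-1}.$$
This map is well defined and smooth, and it is a monomorphism since the ring of
polynomials has no zero divisors. It is equal to $({\rm id} \times \mu) \circ
H$, where
$$H[v,e_1,e_2]=\bigl(g(e_1)+g(e_2),\; [v,\,g(e_1)-g(e_2)]\bigr)
\in \R^a \times P(k,a).$$
The map $H$ commutes with the projections to $\RP^{k-1}$. Over the chart given
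by an open hemisphere $U \subset S^{k-1}$, it is ${\rm id}_U \times g \times g$
followed by a linear automorphism of $\R^a \times \R^a$. So $H$ is proper and
has odd degree. By Lemma 2, $G$ has odd degree too. \quad $\Box$

\section{A geometric lemma}

{\sc Lemma 4.} {\it An $r$-neighborly map $I: M \to \R^N$ takes any $2r+1$ or
fewer distinct points to affinely independent points.}
\medskip

{\it Proof.} It suffices to consider a set $X$ of exactly $2r+1$ points.
Suppose that $\sum_{x \in X} c_x=0$ and $\sum_{x \in X} c_xI(x)=0$, where not
all $c_x$ vanish. Changing all signs if necessary, we may assume that at most
$r$ coefficients are negative. At least one is positive. Choose an $r$-element
set $A \subset X$ which contains all $x$ with $c_x<0$ and omits some $x$ with
$c_x>0$. For the corresponding affine function $h$ we get the contradiction
$$0=\sum_{x \in X} c_x\,h(I(x))=\sum_{x \in X \sm A} c_x\,h(I(x))>0.
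\quad \Box$$

\section{Proofs of the main theorems}

\subsection{Proof of Theorem 1.}

For $m=1,2,4,\ldots$ define bundles $E_m$, with bases $L_m$, by
$$E_1=\R, \qquad E_{2m}=D_kE_m.$$
By induction, $\dim E_m=km-(k-1)$. Thus $\dim E_m+k-1=km$ is a power of 2, and
all $E_m$ are essential by Lemma 3.

To each $l \in L_m$ we assign a set $X(l)$ of $m$ points in the open unit ball
of $\R^k$. For $m=1$ it is $\{0\}$, and then
$$X[v,l_1,l_2]=\tfrac12\bigl(X(l_1)+v\bigr) \cup \tfrac12\bigl(X(l_2)-v\bigr).$$
The two parts are disjoint, as they lie in the open balls of radius $1/2$
centered at $\pm v/2$. They are interchanged when $(v,l_1,l_2)$ is replaced by
$(-v,l_2,l_1)$, just as the two summands of the fiber are. So, by induction,
the fiber of $E_m$ over $l$ is the space of formal linear combinations of the
points of $X(l)$. Locally on $L_m$ these points move continuously and form a
frame of $E_m$.

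Write $2r+1=m_0+ \cdots +m_d$, where $d=d(r)$ and the $m_i$ are powers of 2.
The bundle $E=E_{m_0} \times \cdots \times E_{m_d}$ is essential. Translate the
configurations of its factors into $d+1$ fixed disjoint unit balls. Then each
fiber of $E$ consists of the formal combinations $\sum c_x x$ of $2r+1$
distinct points of $\R^k$.

If $I: \R^k \to \R^N$ is $r$-neighborly, then by Lemma 4 the formula
$$\sum c_x x \mapsto \Bigl(\sum c_x,\; \sum c_xI(x)\Bigr)$$
defines a monomorphism $E \to \R^{N+1}$. Lemma 1, applied to its restriction to
$SE$, gives
$$N+1 \ge \dim E=k(2r+1)-(k-1)(d+1)=2kr-(k-1)d+1. \quad \Box$$

\medskip
{\sc Remark.} The same proof gives an estimate for every $k$. Let $q$ be the
least power of 2 greater than $k$, and let $p=q-k \le k$. Take $E_2=D_k\R$, and
in all later steps use $D_p$ and the sphere $S^{p-1} \subset S^{k-1}$. Then
$\dim E_{2m}=k+1+q(m-1)$ and $\dim E_{2m}+p-1=qm$, so Lemma 3 applies at every
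step. We obtain $N \ge q(r-d(r))+(k+1)d(r)$. For estimates on regular maps with
arbitrary $k$, compare \cite{BCCLZ}, Theorem 6.16.

\subsection{Proof of Theorem 2.}

By Lemma 2, the $2k$-dimensional bundle $P(k,k+1)$ is essential. Hence so is
the bundle $E=P(k,k+1)^r \times \R$ of dimension $2kr+1$. We realize $SE$ as
the set of points
$$e=([v_1,u_1], \ldots, [v_r,u_r],c), \qquad
|u_1|^2+ \cdots +|u_r|^2+c^2=1/4.$$
Here $v_i \in S^{k-1} \subset \R^k \subset \R^{k+1}$ and $u_i \in \R^{k+1}$.
Let $x_i, y_i \in \RP^k$ be the lines spanned by $v_i+u_i$ and $v_i-u_i$. These
lines and the scalar product $\langle u_i,v_i \rangle$ depend only on the class
$[v_i,u_i]$. Since $\langle v_i \pm u_i,v_i \rangle \ge 1/2$, both lines differ
from the line $o \in \RP^k$ orthogonal to $\R^k$.

Let $I: \RP^k \to \R^N$ be $r$-neighborly. After a translation we have
$I(o)=0$. Define $f: SE \to \R^N \times \R^r$ by $f(e)=(F(e), \langle u_1,v_1
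\rangle, \ldots, \langle u_r,v_r \rangle)$, where
$$F(e)=c\,\bigl(I(x_1)+I(y_1)\bigr)+\sum_{i=1}^r 2^i\bigl(I(x_i)-I(y_i)\bigr).$$
Passing from $e$ to $-e$ changes the signs of $c$ and of all $u_i$, and so
interchanges $x_i$ and $y_i$. Thus $f(-e)=-f(e)$.

Suppose that $f(e)=0$. By Lemma 4, the images of at most $2r$ distinct points
of $\RP^k \sm \{o\}$ are linearly independent. So, after collecting the terms
of $F(e)$ which belong to the same point $z \in \RP^k$, all coefficients
vanish. Their sum is $2c$. Hence $c=0$, and for every $z$
$$\sum_{i:\ x_i=z} 2^i=\sum_{i:\ y_i=z} 2^i.$$
By the uniqueness of binary expansions, $x_i=y_i$ for all $i$. Then $u_i$ is
proportional to $v_i$, and $\langle u_i,v_i \rangle=0$ gives $u_i=0$. Thus $e$
is a zero vector, which is impossible on $SE$.

So $f$ has no zeros, and Lemma 1 gives $N+r \ge 2kr+1$. \quad $\Box$
\medskip

{\sc Remark.} This argument also avoids a difficulty in the arXiv version of
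\cite{V}. Statement 4 of Proposition 3 there asserts that a class induced by an
$r!$-fold covering is nonzero on the fundamental cycle of the covering
manifold, whereas such a value vanishes mod 2 for $r \ge 2$. By Theorem 2, the
estimate deduced from that statement is nevertheless true.

\begin{thebibliography}{99}

\bibitem{BCCLZ} P.~V.~M.~Blagojevi\'c, F.~R.~Cohen, M.~C.~Crabb, W.~L\"uck,
G.~M.~Ziegler, {\it Equivariant Cohomology of Configuration Spaces Mod 2: The
State of the Art}, Lecture Notes in Math. 2282, Springer, 2021;
arXiv:2004.12350.

\bibitem{Ch} M.~E.~Chisholm, {\it $k$-regular mappings of $2^n$-dimensional
Euclidean space}, Proc. Amer. Math. Soc. 74 (1979), 187--190.

\bibitem{CH} F.~R.~Cohen, D.~Handel, {\it $k$-regular embeddings of the plane},
Proc. Amer. Math. Soc. 72 (1978), 201--204.

\bibitem{FH} F.~Frick, M.~Harrison, {\it On inscribed trapezoids and affinely
3-regular maps}, arXiv:2109.05985.

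\bibitem{Fuchs} D.~B.~Fuchs, {\it Cohomology of the braid group mod 2}, Funct.
Anal. Appl. 4 (1970), 143--151.

\bibitem{Gr} B.~Gr\"unbaum, {\it Convex Polytopes}, Interscience, 1967.

\bibitem{Ha} D.~Handel, {\it $2k$-regular maps on smooth manifolds}, Proc.
Amer. Math. Soc. 124 (1996), 1609--1613.

\bibitem{Hopf} H.~Hopf, {\it Ein topologischer Beitrag zur reellen Algebra},
Comment. Math. Helv. 13 (1940/41), 219--239.

\bibitem{Hung} Nguyen H.~V.~Hung, {\it The mod 2 equivariant cohomology
algebras of configuration spaces}, Pacific J. Math. 143 (1990), 251--286.

\bibitem{KW} G.~Kalai, A.~Wigderson, {\it Neighborly embedded manifolds},
Discrete Comput. Geom. 40 (2008), 319--324.

\bibitem{Ka} R.~N.~Karasev, {\it Regular embeddings of manifolds and topology
of configuration spaces}, arXiv:1006.0613.

\bibitem{V} V.~A.~Vassiliev, {\it On $r$-neighborly submanifolds in $\R^N$},
Topol. Methods Nonlinear Anal. 11 (1998), 273--281; arXiv:1407.7240.

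\end{thebibliography}

\end{document}
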